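\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\calG}{\mathcal{G}}

\begin{document}

\title[Quasi-convexity along paths of every length]{Quasi-convexity of hyperbolically embedded subgroups along paths of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sisto proved that quasi-geodesics joining points of a hyperbolically embedded subgroup $H$ stay close to $H$. We remove the restriction to quasi-geodesics. For every $\epsilon>0$ there is $K$ such that, among the paths of any given length that join two points of $N_K(H)$ at distance $d$, the proportion of those that avoid $N_K(H)$ in between is $O(\epsilon^d)$, uniformly in the length. The case of linear length is Sisto's theorem. For a generalised loxodromic element $g$, we deduce that almost all paths of any given length from $g^{-i}$ to $g^j$ pass near the identity.

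Along the way we prove a sharp supermultiplicativity inequality for the return probabilities of symmetric random walks on acylindrically hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolically embedded subgroups, defined by Dahmani--Guirardel--Osin \cite{DGO}, generalise the peripheral subgroups of relatively hyperbolic groups. The groups containing a proper infinite one are the acylindrically hyperbolic groups \cite{Os}, and they include most mapping class groups and $Out(F_n)$ for $n\geq 2$.

The basic result on their word geometry is due to Sisto \cite[Theorem 2]{Si}: a hyperbolically embedded subgroup $H$ of a finitely generated group is quasi-convex, meaning that quasi-geodesics with endpoints in $H$ stay close to $H$. In other words, there are no long detours around $H$ whose length is linear in the distance between their endpoints. Longer detours do exist in general. We show that they are rare, whatever their length.

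Throughout, $G$ is a group with a finite symmetric generating set $S$ and word metric $d$, and paths are edge paths in the Cayley graph. We begin with the cyclic case.

\begin{thmintro}\label{cyclic}
Let $g\in G$ be an infinite order element of a virtually cyclic hyperbolically embedded subgroup. For each $\epsilon>0$ there exists $C$ such that the following holds for all $i,j,n,D\geq 0$. Among the paths of length $n$ from $g^{-i}$ to $g^j$, the proportion of those that miss the ball $B_D(1)$ is at most $C\epsilon^D$.
\end{thmintro}

For a general subgroup $H$, call a path a \emph{$K$-detour} if it meets the neighbourhood $N_K(H)$ exactly at its endpoints. Our main result is the following.

\begin{thmintro}\label{main}
Let $H$ be a finitely generated member of a hyperbolically embedded family of subgroups of $G$. For each $\epsilon>0$ and each sufficiently large $K$ there exists $C$ such that the following holds for all $x,y\in N_K(H)$ and \emph{all} $n$. Among the paths of length $n$ from $x$ to $y$, the proportion of $K$-detours is at most $C\epsilon^{d(x,y)}$.
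\end{thmintro}

Sisto's theorem is the part of this statement that concerns linear $n$. Indeed, a quasi-geodesic is uniformly close to a path whose subpaths satisfy $n\leq Ad(x,y)+A$, where $n$ is the length, $x,y$ are the endpoints, and $A$ depends on the quasi-geodesic constants. Take $\epsilon=|S|^{-A}/2$. If one of these subpaths is a $K$-detour, then the proportion in Theorem \ref{main} is at least $|S|^{-n}$. This bounds $d(x,y)$, and hence $n$.

For fixed $K$ one cannot expect more than exponential decay. For instance, the axis of an element of a hyperbolic surface group has arbitrarily long $K$-detours whose length is at most $C(K)d(x,y)$.

Sisto's theorem has been refined and extended by Mathieu--Sisto \cite[Section 10]{MS}, Abbott--Manning \cite{AM} and, recently, Ding--Yang \cite{DY}. Those results concern individual paths or projections. They give no bound on the proportion of detours when $n$ is large compared with $d(x,y)$. In that range the number of detours and the number of all paths may grow at the same exponential rate in $n$.

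The closest earlier results are about Green functions. Our proofs allow paths to be weighted by any symmetric probability measure $\mu$ with support $S$. Let $\varrho$ be its spectral radius. Multiplying the estimate of Theorem \ref{cyclic} by $r^n$ and summing over $n$ gives Ancona's inequality along $\langle g\rangle$, uniformly for $r\leq 1/\varrho$. Theorem \ref{main} similarly gives a relative version. For $r=1$, inequalities of this kind are known along Morse geodesics \cite{CDG}. At the critical value $r=1/\varrho$ they were proved by Gou\"ezel--Lalley \cite{GL} for surface groups, by Gou\"ezel \cite{Go} for hyperbolic groups, and by Dussaule--Gekhtman \cite{DG} for relatively hyperbolic groups. To our knowledge the critical case is new for acylindrically hyperbolic groups, and the statements for each fixed length are new even for hyperbolic groups.

\subsection*{Return probabilities}
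To work at a fixed length one needs some regularity of the number of closed paths. No local limit theorem is available in our generality, and we use the following inequality instead.

\begin{thmintro}\label{return}
Let $G$ be acylindrically hyperbolic, let $\mu$ be a symmetric probability measure with support $S$, and set $p_n=\mu^{*2n}(1)$. There exists $C$ such that for all $j,k\geq 1$
$$p_j\,p_k\leq C\min\{j,k\}^{-3/2}\,p_{j+k}.$$
\end{thmintro}

Letting $k\to\infty$ gives $p_j\leq Cj^{-3/2}\varrho^{2j}$. The exponent is optimal, since $p_j$ is comparable to $j^{-3/2}\varrho^{2j}$ in non-elementary hyperbolic groups \cite{Go}.

We use the symmetry of $\mu$ in an essential way, and we make no claim about non-symmetric weights. We also do not decide whether Theorem \ref{main} holds for Morse subgroups that are not hyperbolically embedded.

\section{Background}

Fix a symmetric probability measure $\mu$ with support $S$, and let $\mu_0$ be its least value on $S$. The \emph{weight} of a path labelled $s_1\cdots s_n$ is $\mu(s_1)\cdots\mu(s_n)$. It is invariant under translation and reversal. Proportions are measured by weight, so the uniform measure gives plain counting. We write $|g|=d(1,g)$. Let $d_0$ be the length of a shortest closed path of odd length, or $0$ if there is none.

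Norms of functions and of operators refer to $\ell^2(G)$. Set $b_n=\|\mu^{*n}\|$. By symmetry $\mu^{*(j+k)}(1)=\langle\mu^{*j},\mu^{*k}\rangle$, so that
\begin{equation}\label{cs}
\mu^{*2n}(1)=b_n^2,\qquad \mu^{*(j+k)}(1)\leq b_jb_k .
\end{equation}
In particular $b_n^2\leq b_{n-1}b_{n+1}$. Hence the ratios $\lambda_n=b_{n+1}/b_n$ are non-decreasing. They lie in $[b_1,1]$ and converge to $\varrho$. By a result of Guivarc'h \cite[Theorem 7.8]{Wo}, if $G$ is non-amenable then
\begin{equation}\label{transient}
\Sigma:=\sum_{n\geq 0}b_n^2\varrho^{-2n}<\infty .
\end{equation}

We use the original definition from \cite{DGO}. Let $H<G$, let $Y\subseteq G$ generate $G$ together with $H$, and let $\Gamma=Cay(G,Y\sqcup H)$. By a \emph{coset} we mean a left coset of $H$. For a coset $Q$, a \emph{$Q$-edge} is an edge of $\Gamma$ labelled by a letter of $H$ with endpoints in $Q$. Let $\hat d(h,h')\in[0,\infty]$ be the least length of a path in $\Gamma$ from $h$ to $h'$ with no $Q$-edge for $Q=H$.

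\begin{defn}
The subgroup $H$ is \emph{hyperbolically embedded} in $G$ if, for some $Y$, the graph $\Gamma$ is hyperbolic and $\hat d$-balls of finite radius in $H$ are finite.
\end{defn}

Each member of a hyperbolically embedded family is hyperbolically embedded, and we may assume $S\subseteq Y$ \cite[Remark 4.26, Corollary 4.27]{DGO}. Theorem \ref{main} is trivial if $H$ is finite or $H=G$. If $H=G$ in Theorem \ref{cyclic}, then $G$ is two-ended and a fixed ball meets all the paths in question. Every acylindrically hyperbolic group contains a proper infinite hyperbolically embedded subgroup that is virtually cyclic \cite{Os}.

So, \emph{from now on $H$ is a proper, infinite, finitely generated, hyperbolically embedded subgroup}. Then $H$ is almost malnormal, hence of infinite index, and $G$ contains a non-abelian free group \cite[Proposition 4.33, Theorem 6.14]{DGO}. In particular \eqref{transient} holds.

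Hyperbolicity enters through one inequality, see \cite[Proposition 4.14]{DGO} or \cite[Lemma 2.4]{HO}. There is $C_0$ such that, if one side of a geodesic $n$-gon in $\Gamma$ is a $Q$-edge labelled $h$ and the polygon has no other $Q$-edge, then $\hat d(1,h)\leq C_0n$. We fix a finite symmetric generating set of $H$ containing all $h$ with $\hat d(1,h)\leq 6C_0$, and give each coset the corresponding word metric.

Let $Q$ be a coset, and let $A,B$ be points of $G$ or cosets other than $Q$. Let $\pi_Q(A)$ be the set of points of $Q$ closest to $A$ in $\Gamma$, and set
$$d_Q(A,B)=\operatorname{diam}\big(\pi_Q(A)\cup\pi_Q(B)\big),$$
measured in the word metric of $Q$. These quantities are $G$-equivariant and satisfy the triangle inequality. On points of $Q$, the function $d_Q$ is the word metric of $Q$.

The following facts are essentially known; compare the separating cosets of \cite{HO} and the strong projection axioms of \cite{BBFS}.

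\begin{lemma}\label{proj}
Let $P\neq Q$ be cosets and $x,y\in G$.
\begin{enumerate}
\item If some shortest path in $\Gamma$ from $A$ to $B$ has no $Q$-edge, then $d_Q(A,B)\leq1$. In particular $d_Q(A,A)\leq 1$, $d_Q(x,xs)\leq 1$ for $s\in S$, and $d_Q(x,P)\leq1$ for $x\in P$.
\item If $d_P(x,Q)\geq2$, then $\pi_Q(x)=\pi_Q(P)$.
\item If a geodesic of $\Gamma$ from $x$ to $y$ has a $P$-edge and later a $Q$-edge, then $d_P(Q,y)\leq 2$ and $d_Q(x,P)\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q\in\pi_Q(A)$ and $q'\in\pi_Q(B)$ be distinct. Form a polygon from the given path, shortest paths from $A$ to $q$ and from $B$ to $q'$, the $Q$-edge from $q$ to $q'$, and at most one edge in each of $A$ and $B$. It has at most six sides and only one $Q$-edge, so $q$ and $q'$ are at distance $1$ in $Q$. Taking $B=A$ covers two points of $\pi_Q(A)$, and likewise for $\pi_Q(B)$.

(2) Let $q\in\pi_Q(x)$. By (1), a geodesic from $x$ to $q$ has a $P$-edge. As $P$ has diameter $1$ in $\Gamma$,
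$$d_\Gamma(x,Q)\geq d_\Gamma(x,P)+1+d_\Gamma(P,q)\geq d_\Gamma(x,P)+1+d_\Gamma(P,Q)\geq d_\Gamma(x,Q).$$
So equality holds and $q\in\pi_Q(P)$. Conversely, each $q\in\pi_Q(P)$ has $d_\Gamma(x,q)\leq d_\Gamma(x,P)+1+d_\Gamma(P,Q)=d_\Gamma(x,Q)$.

(3) A geodesic has at most one $P$-edge. So, if $z$ is an endpoint of the $Q$-edge, (1) gives $d_P(z,y)\leq 1$ and $d_P(z,Q)\leq 1$. The other inequality is symmetric.
\end{proof}

\section{Geometric separation with multiplicities}

The proof in \cite{Si} rests on the fact that a given group element can bridge two distant parts of $H$ from only finitely many places. Here is a form of that fact.

\begin{lemma}\label{short}
For each $M$ there exists $K$ such that $d_H(z,z')\leq1$ whenever $z\notin N_K(H)$ and $d(z,z')<M$.
\end{lemma}

\begin{proof}
By Lemma \ref{proj}-(1), for each $u$ only finitely many cosets $Q$ have $d_Q(1,u)\geq 2$. Choose $K$ such that $B_K(1)$ meets all of these cosets, for all $u$ with $|u|<M$. If $d(z,z')<M$ and $d_H(z,z')\geq 2$, then $z^{-1}H$ is one of them, so $z\in N_K(H)$.
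\end{proof}

We need to count these places more precisely.

\begin{defn}
A point $z\in G$ is \emph{$m$-shallow} if $\pi_H(z')\neq\pi_H(z)$ for some $z'$ with $d(z,z')\leq m$.
\end{defn}

This property only depends on the right coset $Hz$.

\begin{lemma}\label{count}
For each $u\in G$ there are at most $m+1$ right cosets $Hz$ such that $z$ is $m$-shallow and $d_H(z,zu)\geq5$.
\end{lemma}

\begin{proof}
The corresponding cosets $Q=z^{-1}H$ satisfy $d_Q(1,u)\geq5$. List them as $Q_1,\dots,Q_k$, in the order in which their edges appear on a geodesic of $\Gamma$ from $1$ to $u$. By Lemma \ref{proj}-(3), we have $d_{Q_i}(1,Q_k)\geq3$ for $i<k$.

There is $v$ with $|v|\leq m$ and $\pi_{Q_k}(v)\neq\pi_{Q_k}(1)$. If $d_{Q_i}(1,v)\leq1$ for some $i<k$, then both of these projections equal $\pi_{Q_k}(Q_i)$ by Lemma \ref{proj}-(2), which is absurd. Hence a geodesic of $\Gamma$ from $1$ to $v$ has a $Q_i$-edge for each $i<k$. So $k-1\leq m$.
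\end{proof}

The count gives a bound on operators. This way of estimating a Hilbert--Schmidt norm comes from Gou\"ezel's barrier argument \cite{Go}. Let $V$ be the cardinality of a ball of radius $9$ in $H$.

\begin{lemma}\label{hs}
Set $T(z,z')=\mu^{*t}(z^{-1}z')$ if $z$ is $m$-shallow and $5\leq d_H(z,z')\leq9$, and $T(z,z')=0$ otherwise. Then $\|T\|\leq V\sqrt{m+1}\,b_t$.
\end{lemma}

\begin{proof}
Choose a set $G_1$ of representatives for $H\backslash G$ such that $1\in\pi_H(z)$ for all $z\in G_1$. The sets $hG_1$, for $h\in H$, partition $G$. By Lemma \ref{count},
$$\sum_{z\in G_1}\sum_{z'\in G}T(z,z')^2\leq(m+1)\sum_{u\in G}\mu^{*t}(u)^2=(m+1)b_t^2.$$
As $T$ is $H$-invariant, each block $hG_1\times h'G_1$ of $T$ has norm at most $\sqrt{m+1}\,b_t$. The block vanishes unless $d_H(h,h')\leq9$, so the Schur test concludes the proof.
\end{proof}

The last geometric ingredient says that, after a bounded correction, the centre of a tripod is almost determined by its tips.

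\begin{lemma}\label{tripod}
There are a constant $C$ and maps $c_0,c_1,c_2\colon G\to G$ with finite images such that the following holds. For each $(y_0,y_1,y_2)\in G^3$ there are at most $C$ tuples $(g,u_0,u_1,u_2)\in G^4$ with $y_i=g\,c_i(u_i)\,u_i$ for $i=0,1,2$.
\end{lemma}

\begin{proof}
Choose distinct cosets $Q_i=w_iH$, for $i=0,1,2$, and let $R=2+\max|w_i|$. Then $d_Q(1,w_i)\leq R$ for all $Q$, and $d_Q(1,Q_i)\leq R$ for all $Q\neq Q_i$. Fix $h\in H$ with $d_H(1,h)\geq 8R+8$. Set $c_i(u)=w_i$ if $d_H(1,u)\geq4R+4$, and $c_i(u)=w_ih$ otherwise.

Let $x_i=c_i(u_i)u_i$. In both cases $d_{Q_i}(w_i,x_i)\geq 4R+4$. For $j\neq i$ this gives $d_{Q_i}(Q_j,x_i)\geq2$, hence $\pi_{Q_j}(x_i)=\pi_{Q_j}(Q_i)$. Therefore
\begin{equation}\label{legs}
d_{Q_i}(1,x_j)\leq R\quad\text{and}\quad d_{Q_i}(x_i,x_j)\geq 2R+4\qquad\text{for } i\neq j.
\end{equation}

We claim that every coset $Q$ satisfies $\min\{d_Q(1,x_1),d_Q(1,x_2)\}\leq R+1$. For $Q=Q_1$ this follows from \eqref{legs}. Suppose that $Q\neq Q_1$ and $d_Q(1,x_1)\geq R+2$. Then $d_Q(x_1,Q_1)\geq2$, so $\pi_{Q_1}(x_1)=\pi_{Q_1}(Q)$. By \eqref{legs} we get $d_{Q_1}(x_2,Q)\geq2$. Hence $\pi_Q(x_2)=\pi_Q(Q_1)$ and $d_Q(1,x_2)\leq R$, as claimed.

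Consider the cosets $Q$ with $d_Q(x_0,x_j)\geq2R+4$ for both $j=1,2$. They all have edges on any geodesic of $\Gamma$ from $x_0$ to $x_1$, and $Q_0$ is one of them. It is the last one. Indeed, a later coset $Q$ has $d_Q(x_0,1)\leq R+2$ by Lemma \ref{proj}-(3), and then the claim gives $d_Q(x_0,x_j)\leq 2R+3$ for some $j$.

Thus the triple $(gx_0,gx_1,gx_2)=(y_0,y_1,y_2)$ determines the coset $gQ_0$. By \eqref{legs}, the point $gw_0$ of this coset satisfies $d_{gQ_0}(gw_0,y_1)\leq2R$. This leaves boundedly many choices for $g$, and then at most two for each $u_i$.
\end{proof}

\section{Return probabilities}

We now prove Theorem \ref{return}. Counting tripods is the source of the exponent $3/2$ in the work of Gou\"ezel and Lalley \cite{GL, Go}, where it yields an estimate for derivatives of the Green function. We carry out such a count inside the closed paths of one fixed length.

Fix a large $N$, and set $\lambda=\lambda_N$ and $a_k=b_k\lambda^{-k}$. Since the ratios $\lambda_n$ are non-decreasing,
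\begin{equation}\label{tangent}
a_0\geq a_1\geq\dots\geq a_N,\qquad b_{N+k}\geq\lambda^kb_N\quad\text{for }k\geq0.
\end{equation}
Constants in this section do not depend on $N$.

Consider the paths from $1$ to $u$ of length at most $t$ that visit $1$ only at their start. Let $F_t(u)$ be the sum, over these paths, of the weight times $\lambda^{-\mathrm{length}}$.

\begin{lemma}\label{cubic}
There exists $C$ such that $\|F_t\|^4\leq Ct$ for all large $N$ and all $1\leq t\leq N/8$.
\end{lemma}

\begin{proof}
For each value $c$ of the maps in Lemma \ref{tripod}, fix an outward path from $1$ to $c$ and a return path from $c$ to $1$. By adding backtracks, we can assume that their lengths add up to an even number $2e$ independent of $c$. Assume $N\geq12e$.

Given $u_0,u_1,u_2\in G$, write $c_i=c_i(u_i)$ and $x_i=c_iu_i$. Form closed paths of length $2N$ based at $x_0$ by concatenating:
\begin{enumerate}
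\item any path from $x_0$ to $c_0$, and then the return path from $c_0$;
\item for $i=1$ and then $i=2$: the outward path to $c_i$, a path from $c_i$ to $x_i$ visiting $c_i$ only at its start, a path from $x_i$ to $c_i$ visiting $c_i$ only at its end, and the return path from $c_i$;
\item the outward path to $c_0$, and then any path from $c_0$ to $x_0$.
\end{enumerate}
We call the four variable paths in (2) \emph{short legs}. We require that they have length at most $t$, and that the two with the same $i$ have lengths of the same parity. We estimate the total weight $W$ of all these configurations in two ways.

Fix $u_1,u_2$ and the short legs, whose total length $l$ is even and at most $4t$. The two variable paths in (1) and (3) have total length $2n$, where $n=N-l/2-3e\geq N/2$. Summing their weights over $u_0$ and over the $2n+1$ ways to share this length gives $(2n+1)b_n^2$. By \eqref{tangent} and $\lambda\leq 1$, this is at least $Nb_N^2\lambda^{-l}$. Write $F_t=F'+F''$ according to the parity of the length. Summing over the remaining choices gives
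$$W\geq\mu_0^{6e}Nb_N^2\big(\|F'\|^2+\|F''\|^2\big)^2\geq\tfrac14\mu_0^{6e}Nb_N^2\|F_t\|^4.$$

For the upper bound, translate the closed path so that it is based at $1$, and call the result $\gamma$. For $i=1,2$, let $\tau_i$ be the time at which the two short legs with index $i$ meet. Then $0\leq\tau_2-\tau_1\leq2t+4e$.

The triple $(\gamma,\tau_1,\tau_2)$ comes from boundedly many configurations. Indeed, Lemma \ref{tripod} applied to $(1,\gamma(\tau_1),\gamma(\tau_2))$ leaves boundedly many choices for $u_0,u_1,u_2$. Once these are known, the short legs with index $i$ run from the last visit to the translate of $c_i$ up to time $\tau_i$, to the first such visit from time $\tau_i$ on. This determines the rest of the configuration. Hence
$$W\leq C(2N+1)(2t+4e+1)\,b_N^2,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{return}]
Let $1\leq t\leq N/8$, and set
$$\calG_t=\sum_{k\leq t}\lambda^{-k}\mu^{*k},\qquad \sigma_t=\sum_{k<t}a_k^2.$$
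Cutting a path at its last visit to $1$ shows that $\calG_t\leq\calG_t(1)F_t$. By \eqref{cs} and \eqref{tangent}, we have $\calG_t(1)\leq\sum_{k\leq t}a_{\lfloor k/2\rfloor}^2\leq2\sigma_t$. On the other hand, keeping only the terms with $k+k'$ even,
$$\|\calG_t\|^2=\sum_{k,k'\leq t}\lamb{da}^{-k-k'}\mu^{*(k+k')}(1)\geq\tfrac12t^2a_t^2.$$
Together with Lemma \ref{cubic}, this gives a constant $C'$ such that
\begin{equation}\label{riccati}
\sigma_{t+1}-\sigma_t=a_t^2\leq C't^{-3/2}\sigma_t^2.
\end{equation}

With $\Sigma$ as in \eqref{transient}, choose $t_0$ such that $C'(3\Sigma)^2\sum_{t\geq t_0}t^{-3/2}\leq\Sigma$. Since $\lambda_N\to\varrho$, we have $\sigma_{t_0}\leq2\Sigma$ for all large $N$. By \eqref{riccati} and induction, $\sigma_t\leq3\Sigma$ for all $t\leq N/8$. Using \eqref{riccati} again, $a_t\leq Ct^{-3/4}$ in this range. As $a_t$ is non-increasing, the same bound holds for all $1\leq t\leq N$ after enlarging $C$. By \eqref{tangent},
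$$b_tb_N=a_t\lambda^tb_N\leq Ct^{-3/4}b_{N+t}\qquad\text{for }1\leq t\leq N.$$
The finitely many remaining values of $N$ only affect the constant. We have found $C_1\geq 1$ such that
\begin{equation}\label{super}
b_jb_k\leq C_1\min\{j,k\}^{-3/4}\,b_{j+k}\qquad\text{for all }j,k\geq1.
\end{equation}
Squaring gives the theorem.
\end{proof}

\section{Detours are rare}

\subsection{The idea of the proof}

We cut a path that avoids $N_K(H)$ into pieces, each of which moves the projection to $H$ by a definite but bounded amount. By Lemma \ref{short}, every piece is long when $K$ is large. By Lemma \ref{hs}, the pieces of length $t$ contribute a factor of about $\sqrt t\,b_t$. Recombining the factors $b_t$ by means of \eqref{super} gains $t^{-3/4}$. As $3/4>1/2$, each cut gives a net gain, and the gain is large when $K$ is large.

The difficulty is that there are too many possible cutting times to sum over all of them. We therefore locate the cuts by repeated bisection of the time interval. A cut found at scale $p$ then lies on a grid of mesh $p$, and it occurs at a $p$-shallow point. These two facts balance each other.

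\subsection{The proof}

The following estimate allows arbitrary endpoints.

\begin{prop}\label{key}
For each $\beta>0$ and each sufficiently large $K$ the following holds. For all $x,y\in G$ and $n\geq0$, the paths of length $n$ from $x$ to $y$ that avoid $N_K(H)$ have total weight at most
$$4e^{18\beta}\,e^{-\beta d_H(x,y)}\,b_{\lfloor n/2\rfloor}b_{\lceil n/2\rceil}.$$
\end{prop}

We first derive the theorems. Remove the first and last edges of a detour, and recall that $b_{k+1}\geq b_1b_k$. The proposition then gives $C_\beta$ such that the $K$-detours of length $n$ from $x$ to $y$ have total weight at most
\begin{equation}\label{detour}
C_\beta\, e^{-\beta d_H(x,y)}\,b_{\lceil n/2\rceil}^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x,y\in N_K(H)$ are joined by a path of length $n$. Then they are joined by a path of length $n_0\leq\min\{n,d(x,y)+d_0\}$ with $n_0\equiv n\pmod 2$. Append to it all closed paths of length $n-n_0$. This shows that the paths of length $n$ from $x$ to $y$ have total weight at least $\mu_0^{d(x,y)+d_0}b_{\lceil n/2\rceil}^2$.

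Let $\kappa$ bound the length in $G$ of the generators of $H$. By Lemma \ref{proj}-(1), we have $d(x,y)\leq\kappa\, d_H(x,y)+C_K$ for a constant $C_K$. Choose $\beta$ such that $e^{-\beta/\kappa}\leq\mu_0\epsilon$. The theorem now follows from \eqref{detour}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $H$ be the given virtually cyclic subgroup, and assume $\epsilon<1$. Let $\kappa=|g|$, and choose $c>0$ such that $d_H(1,g^w)\geq c|w|$ for all $w$. Choose $\beta$ with $e^{-\beta c}\mu_0^{-\kappa}\leq\epsilon^\kappa/2$, and an integer $M$ with $(M-1)c\geq2\kappa$. Take $K$ large enough for Proposition \ref{key} and Lemma \ref{short}. For some $K'$, we can assign to each $z\in N_K(H)$ an integer $\nu(z)$ such that $d(z,g^{\nu(z)})\leq K'$, with $\nu(g^k)=k$. It suffices to treat large $D$.

A path from $g^{-i}$ to $g^j$ that misses $B_D(1)$ has two consecutive visits $z,z'$ to $N_K(H)$ with $\nu(z)<0\leq\nu(z')$. Between them it runs along a $K$-detour, say of length $k$. Setting $w=\nu(z')-\nu(z)$, we have
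$$D\leq|z|+|z'|\leq\kappa w+2K',\qquad d_H(z,z')\geq cw-2K'-2.$$
Lemma \ref{short} gives $d_H(z,z')\leq k/(M-1)+3$. So $k\geq|z|+|z'|+d_0$ once $D$ is large.

Fix $z$, $z'$ and the parity of $k$. Choose paths $\alpha$ from $z$ to $1$ and $\alpha'$ from $1$ to $z'$ whose total length has this parity and is at most $|z|+|z'|+d_0$. Replace the detour by $\alpha\omega\alpha'$, where $\omega$ ranges over the closed paths at $1$ that make the total length equal to $k$. These replacements have total weight at least $\mu_0^{|z|+|z'|+d_0}b_{\lceil k/2\rceil}^2$.

The parts of the path before and after the detour do not visit $1$. So these parts, and $k$, can be read off from the first and last visits of the new path to $1$. Comparing with \eqref{detour}, the paths with the given data form a proportion at most
$$C_\beta\, e^{-\beta d_H(z,z')}\mu_0^{-|z|-|z'|-d_0}\leq C(\epsilon^\kappa/2)^w$$
of all paths of length $n$ from $g^{-i}$ to $g^j$. For each $w$ there are at most $2w|B_{K'}(1)|^2$ choices of the data. Summing over $w\geq(D-2K')/\kappa$ gives the theorem.
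\end{proof}

It remains to establish the proposition.

\medskip

\emph{Proof of Proposition \ref{key}.}
Fix $\beta$. With $V$ as in Lemma \ref{hs} and $C_1$ as in \eqref{super}, choose a power of two $M$ such that
\begin{equation}\label{choice}
(M/2)^{1/8}\geq 2Ve^{9\beta}+52C_1.
\end{equation}
Let $K$ be at least the constant given by Lemma \ref{short}. For the rest of the proof, all paths avoid $N_K(H)$. Thus:
\begin{equation}\label{long}
\text{a path whose endpoints satisfy $d_H\geq2$ has length at least $M$.}
\end{equation}
We say that $z$ and $z'$ are \emph{close} if $d_H(z,z')\leq4$, and \emph{far} otherwise.

Let $l\geq0$ and let $m$ be a power of two. For far points $z,z'$, consider the paths $\gamma$ of length $l+m$ from $z$ to $z'$ such that $\gamma(l)$ is close to $z$. Let $E_{l,m}(z,z')$ be their total weight times $e^{\beta d_H(z,z')}$. For close points set $E_{l,m}(z,z')=0$. We will use that entrywise inequalities between non-negative kernels imply the same inequalities between their norms.

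\begin{lemma}\label{bisect}
If $m\geq M/2$, then $\|E_{l,m}\|\leq m^{5/8}\,b_{l+m}$ for all $l\geq 0$.
\end{lemma}

\begin{proof}
We argue by induction on $m$. Write $E_{l,m}=E'+E''$, where $E'$ consists of the entries with $d_H(z,z')\leq9$.

If $\gamma$ contributes to $E_{l,m}(z,z')$, then $\gamma(l)$ is close to $z$ while $z'$ is not. So their projections differ, and $z'$ is $m$-shallow. Applying Lemma \ref{hs} to the transpose of $E'$, we get
$$\|E'\|\leq 2Ve^{9\beta}\sqrt m\,b_{l+m}.$$

Now let $\gamma$ contribute to $E''(z,z')$, so that $d_H(z,z')\geq10$. Call a time interval \emph{active} if $\gamma$ is close to $z$ at its left end and close to $z'$ at its right end. By \eqref{long}, active intervals have length at least $M$. The interval $[l,l+m]$ is active; in particular $E''=0$ if $m=M/2$.

If at the midpoint of an active interval $\gamma$ is close to $z$ or to $z'$, then one of the two halves is active. Repeating this, we reach an active interval $[l+v-p,\,l+v+p]$ such that $\gamma(l+v)$ is far from both $z$ and $z'$. Here $p$ is a power of two with $M/2\leq p\leq m/2$, and $v$ is an odd multiple of $p$ with $0<v<m$.

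Cut $\gamma$ at time $l+v$. The first part contributes to $E_{l+v-p,\,p}$, and the reverse of the second part contributes to $E_{m-v-p,\,p}$. By the triangle inequality for $d_H$, we have entrywise
$$E''\leq\sum_{p}\sum_{v}E_{l+v-p,\,p}\,E_{m-v-p,\,p}^{*}.$$
The inductive hypothesis and \eqref{super} give
$$\|E''\|\leq\sum_p\sum_v p^{5/4}\,b_{l+v}\,b_{m-v}\leq C_1b_{l+m}\sum_pp^{5/4}\sum_v\min\{v,m-v\}^{-3/4}.$$
The inner sum is at most $2\sum_{i=1}^{m/p}(ip)^{-3/4}\leq8m^{1/4}/p$, and $\sum_pp^{1/4}\leq6m^{1/4}$. Hence $\|E''\|\leq48C_1\sqrt m\,b_{l+m}$. Adding the two estimates and using \eqref{choice} completes the induction.
\end{proof}

When the starting point is fixed, the factor $m^{5/8}$ can be removed. For $x\in G$, let $\psi_{x,N}(z)$ be $e^{\beta d_H(x,z)}$ times the total weight of the paths of length $N$ from $x$ to $z$.

\begin{lemma}\label{half}
For all $x$ and $N$ we have $\|\psi_{x,N}\|\leq2e^{9\beta}b_N$.
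\end{lemma}

\begin{proof}
We argue by induction on $N$. The restriction of $\psi_{x,N}$ to the points $z$ with $d_H(x,z)\leq9$ has norm at most $e^{9\beta}b_N$. This settles the case $N<M$, by \eqref{long}. Let $N\geq M$, and let $\psi'$ be the remaining part of $\psi_{x,N}$.

Let $2^I\leq N<2^{I+1}$. Define times $\tau_0<\tau_1<\dots<\tau_s=N$ by listing $0,1,2,4,\dots,2^I$ and then adding, in decreasing order, the powers of two in the binary expansion of $N-2^I$. Each gap $m_i=\tau_{i+1}-\tau_i$ is a power of two, and each power greater than $1$ occurs at most twice.

Let $\gamma$ contribute to $\psi'(z)$, and let $i$ be the last index such that $\gamma(\tau_i)$ is far from $z$. Such an index exists, and $i<s$. We claim that
\begin{equation}\label{gap}
M/2\leq m_i\leq\min\{\tau_i,N-\tau_i\}.
\end{equation}
If $\tau_{i+1}\leq2^I$, then $d_H(x,\gamma(\tau_{i+1}))\geq6$. So $\tau_{i+1}\geq M$ by \eqref{long}, and $m_i=\tau_i=\tau_{i+1}/2$. Otherwise, \eqref{long} gives $M\leq N-\tau_i<2m_i$, and we have $m_i<2^I\leq\tau_i$. In both cases $m_i\leq N-\tau_i$, so \eqref{gap} holds.

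Cut $\gamma$ at time $\tau_i$. The first part contributes to $\psi_{x,\tau_i}$, and the reverse of the second part contributes to $E_{N-\tau_{i+1},\,m_i}$. Sum over the indices $i$ that satisfy \eqref{gap}. The inductive hypothesis, Lemma \ref{bisect} and \eqref{super} give
$$\|\psi'\|\leq\sum_i2e^{9\beta}b_{\tau_i}\,m_i^{5/8}\,b_{N-\tau_i}\leq2e^{9\beta}C_1b_N\sum_im_i^{-1/8}.$$
The last sum is at most $26(M/2)^{-1/8}$. By \eqref{choice}, we get $\|\psi'\|\leq e^{9\beta}b_N$, as required.
\end{proof}

Finally, cut a path of length $n$ from $x$ to $y$ at time $\lfloor n/2\rfloor$. By the triangle inequality for $d_H$, the total weight of these paths, multiplied by $e^{\beta d_H(x,y)}$, is at most
$$\big\langle\psi_{x,\lfloor n/2\rfloor},\,\psi_{y,\lceil n/2\rceil}\big\rangle\leq4e^{18\beta}\,b_{\lfloor n/2\rfloor}b_{\lceil n/2\rceil}.$$
This proves the proposition.\qed

\end{document}
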